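\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{openproblem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newcommand{\A}{\mathsf A}
\newcommand{\G}{\mathsf G}
\newcommand{\M}{\mathsf M}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Fixed-volume Steklov mean inequality]{A fixed-volume inequality for the arithmetic and geometric means of the first $N$ nonzero Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ and $\G$ be the arithmetic and geometric means of the first $N$ nonzero Steklov eigenvalues of a bounded Lipschitz domain $\Omega\subset\R^N$. Zhang, Tang, and Li proved that the ball maximizes $\G$ at fixed volume. We prove the stronger inequality
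\[
\A^{\vartheta}\,\G^{1-\vartheta}\le\Bigl(\frac{\omega_N}{|\Omega|}\Bigr)^{1/N},
\]
where $\omega_N$ is the volume of the unit ball, $\vartheta=\frac12$ if $N=2$ or $N\ge8$, and $\vartheta=\frac12-\frac5{8(N+1)}$ if $3\le N\le7$. The exponent $\frac12$ cannot be replaced by a larger constant independent of $N$, and there is no dimension in which the ball maximizes $\A$. We also obtain stability of the product inequality with the optimal power of the Fraenkel asymmetry, and show that the ball maximizes a power mean of positive order.
\end{abstract}

\maketitle

\section{Introduction}

All domains in this paper are open and connected. For a bounded Lipschitz domain $\Omega\subset\R^N$, $N\ge2$, with outer unit normal $\nu$, consider the Steklov problem
\[
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\partial_\nu u=\sigma u&\text{on }\partial\Omega.
\end{cases}
\]
Its eigenvalues, counted with multiplicity, form a sequence
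\[
0=\sigma_0(\Omega)<\sigma_1(\Omega)\le\sigma_2(\Omega)\le\cdots\nearrow\infty;
\]
we refer to \cite{GP17} for background.

We write $dS$ for surface measure on $\partial\Omega$, $I$ for the identity matrix, $\mathbb B$ for the unit ball of $\R^N$, and $\omega_N=|\mathbb B|$. A positive definite symmetric matrix $C$ determines the ellipsoid
\[
\E(C):=\{x\in\R^N:x^\top Cx<1\},\qquad |\E(C)|=\omega_N(\det C)^{-1/2}.
\]
The quantities we study are the means
\[
\M_p(\Omega):=\Bigl(\frac1N\sum_{j=1}^N\sigma_j(\Omega)^p\Bigr)^{1/p},\qquad
\A:=\M_1,\qquad
\G(\Omega):=\Bigl(\prod_{j=1}^N\sigma_j(\Omega)\Bigr)^{1/N}.
\]
Each is homogeneous of degree $-1$ under dilations, and each equals $(\omega_N/|\Omega|)^{1/N}$ when $\Omega$ is a ball.

Sharp bounds for these means go back to the planar theory. Weinstock \cite{Weinstock} showed that the disk has the largest $\sigma_1$ among simply connected domains of given perimeter. Hersch, Payne, and Schiffer \cite{HPS74} strengthened this to
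\begin{equation}\label{eq:HPS}
\sigma_1(\Omega)\,\sigma_2(\Omega)\,|\partial\Omega|^2\le4\pi^2
\end{equation}
for simply connected $\Omega\subset\R^2$; see \cite[Section~1.2]{GP10} for the statement on Lipschitz domains.

When the volume is fixed, no topological assumption is needed. Brock \cite{Brock} proved that the ball maximizes the harmonic mean $\M_{-1}$ in every dimension. Brasco, De Philippis, and Ruffini \cite{BDR} gave a sharp quantitative form of that result. Henrot, Philippin, and Safoui \cite{HPS08} passed from the harmonic to the geometric mean for convex domains. Answering a question of Henrot \cite[Open problem~26]{Henrot}, Zhang, Tang, and Li \cite{ZTL} recently proved that
\begin{equation}\label{eq:ZTL}
\G(\Omega)\le\Bigl(\frac{\omega_N}{|\Omega|}\Bigr)^{1/N}
\end{equation}
for all bounded Lipschitz domains. To our knowledge this is the strongest result of its kind so far. The next classical mean is the arithmetic one, which leads to the following question.

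\begin{openproblem}
Does the ball maximize $\A$ at fixed volume? If not, for which $\vartheta\in[0,1]$ does it maximize $\A^\vartheta\G^{1-\vartheta}$?
\end{openproblem}

Since $\A\ge\G$, the property becomes stronger as $\vartheta$ increases, and $\vartheta=0$ is \eqref{eq:ZTL}. Our main result shows that one can go halfway to the arithmetic mean in all but five dimensions, and more than a third of the way in those five.

\begin{theorem}\label{thm:main}
Let $N\ge2$, and put
\[
\vartheta_N:=
\begin{cases}
\frac12&\text{if $N=2$ or $N\ge8$},\\[2pt]
\frac12-\frac5{8(N+1)}&\text{if $3\le N\le7$}.
\end{cases}
\]
Every bounded Lipschitz domain $\Omega\subset\R^N$ satisfies
\begin{equation}\label{eq:main}
\A(\Omega)^{\vartheta_N}\,\G(\Omega)^{1-\vartheta_N}\le\Bigl(\frac{\omega_N}{|\Omega|}\Bigr)^{1/N},
\end{equation}
with equality if and only if $\Omega$ is a ball.
\end{theorem}

For $N=2$ and $N\ge8$, inequality \eqref{eq:main} reads
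\[
\Bigl(\frac1N\sum_{j=1}^N\sigma_j(\Omega)\Bigr)\Bigl(\prod_{j=1}^N\sigma_j(\Omega)\Bigr)^{1/N}\le\Bigl(\frac{\omega_N}{|\Omega|}\Bigr)^{2/N}.
\]
The next theorem shows that one cannot go much further.

\begin{theorem}\label{thm:sharp}
Let $N\ge2$ and
\[
\vartheta>\frac{N(N+4)}{2(N+1)^2}=\frac12+\frac{2N-1}{2(N+1)^2}.
\]
There are ellipsoids arbitrarily close to $\mathbb B$ on which both $\A^\vartheta\G^{1-\vartheta}$ and $\M_\vartheta$ exceed $(\omega_N/|\Omega|)^{1/N}$. In particular, the ball does not maximize $\sigma_1+\dots+\sigma_N$ at fixed volume.
\end{theorem}

Thus the largest admissible exponent is $\frac12+O(1/N)$, and no constant larger than $\frac12$ works for all large $N$. We do not know whether $\frac12$ is admissible for $3\le N\le7$, and we do not determine the largest exponent in any fixed dimension.

Our estimates sharpen \eqref{eq:ZTL} in two further ways. Recall the Fraenkel asymmetry $\alpha(\Omega):=\inf|\Omega\triangle\Omega^*|/|\Omega|$, where $\Omega^*$ runs over the balls of volume $|\Omega|$.

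\begin{corollary}\label{cor:stability}
For each $N\ge2$ there is $c_N>0$ such that every bounded Lipschitz domain $\Omega\subset\R^N$ satisfies
\[
\prod_{j=1}^N\sigma_j(\Omega)\le\frac{\omega_N}{|\Omega|}\bigl(1-c_N\,\alpha(\Omega)^2\bigr).
\]
The power $2$ cannot be lowered.
\end{corollary}

\begin{corollary}\label{cor:power}
If $N\ge2$ and $0<p\le1/(8N^3)$, then $\M_p(\Omega)\le(\omega_N/|\Omega|)^{1/N}$ for every bounded Lipschitz domain $\Omega\subset\R^N$.
\end{corollary}

As in \cite{Brock,HPS08,ZTL}, we test with the coordinate functions and are led to a weighted isoperimetric problem. From \cite{ZTL} we take the idea of treating it by the divergence theorem and the bathtub principle. A variant of the homogeneous vector field used there gives the exponent $\frac12-O(1/N)$. The main new ingredient, which removes the error term, is a vector field that is linear on each member of a nested family of non-homothetic ellipsoids and has constant divergence on each of them. This field is effective only when $\sigma_N/\A$ is not too large. We handle the remaining domains by projecting onto a hyperplane and applying Kr\"oger's plane wave argument \cite{Kroger}. In the plane we use \eqref{eq:HPS} instead.

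Section~\ref{sec:iso} contains the weighted isoperimetric estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, Theorem~\ref{thm:sharp} in Section~\ref{sec:ellipsoids}, and the two corollaries in Section~\ref{sec:cor}.

\section{Two weighted isoperimetric estimates}\label{sec:iso}

Throughout this section $\Omega\subset\R^N$ is a bounded Lipschitz domain, and
\[
B=\diag(b_1,\dots,b_N),\qquad 0<b_1\le\dots\le b_N,\qquad \tr B=N.
\]
Note that $\det B\le1\le b_N$, and both inequalities are strict unless $B=I$. We look for lower bounds on the boundary integral of the weight
\[
q(x):=\tfrac12\bigl(x^\top Bx+|Bx|^2\bigr).
\]
We use the bathtub principle in the following form: if $f$ is locally integrable, $E$ is bounded and measurable, $f\le0$ a.e.\ in $E$, and $f\ge0$ a.e.\ outside $E$, then
\begin{equation}\label{eq:bathtub}
\int_\Omega f\,dx=\int_Ef\,dx+\int_{\Omega\triangle E}|f|\,dx.
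\end{equation}
We also use that a Lipschitz domain is the interior of its closure. Hence, if it agrees with an ellipsoid up to a null set, it is that ellipsoid.

The first estimate holds for every $B$.

\begin{lemma}\label{lem:homogeneous}
Put $\widetilde B:=\frac1{N+1}B\bigl((N-1)I+2B\bigr)$ and $g(x):=(x^\top\widetilde Bx)^{1/2}$. Then
\[
\int_{\partial\Omega}q\,dS\ge(N+1)|\Omega|-|\E(\widetilde B)|+(N+1)\int_{\Omega\triangle\E(\widetilde B)}|g-1|\,dx.
\]
\end{lemma}

\begin{proof}
Let $r(x)=(x^\top Bx)^{1/2}$ and $F(x)=r(x)Bx$. This field is $C^1$, and $|F|=r|Bx|\le q$. For $x\ne0$,
\[
\dv F=Nr+\frac{|Bx|^2}r=(N+1)r+\frac{|Bx|^2-r^2}r>0.
\]
Squaring and dropping the square of the last term, we get
\[
(\dv F)^2\ge(N+1)^2r^2+2(N+1)\bigl(|Bx|^2-r^2\bigr)=(N+1)^2g^2.
\]
The divergence theorem now gives $\int_{\partial\Omega}q\,dS\ge(N+1)\int_\Omega g\,dx$. Apply \eqref{eq:bathtub} with $f=g-1$ and $E=\E(\widetilde B)$. Since $\int_E(g-1)\,dx=-|E|/(N+1)$ by homogeneity, the claim follows.
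\end{proof}

\begin{lemma}\label{lem:newton}
Let $\delta_N:=\frac1{N+1}\bigl(1+(\frac{N-1}{N+1})^{N-1}\bigr)$. Then
\[
\det\widetilde B\ge(\det B)^{1+\delta_N},
\]
with strict inequality unless $B=I$. Moreover $\delta_2=\frac49$, and $\delta_N\le\frac5{4(N+1)}$ for $N\ge3$.
\end{lemma}

\begin{proof}
Let $S_k$ be the $k$-th elementary symmetric function of $b_1,\dots,b_N$, divided by $\binom Nk$. Then $S_0=S_1=1$ and $S_N=\det B$. By Newton's inequalities $S_{k-1}S_{k+1}\le S_k^2$ \cite[Theorem~51]{HLP}, we have $S_k\ge(\det B)^{(k-1)/(N-1)}$ for $1\le k\le N$.

Put $\eta=\frac2{N+1}$ and $\pi_k=\binom Nk\eta^k(1-\eta)^{N-k}$. The weights $\pi_k$ sum to one, and
\[
\sum_{k=1}^N\pi_k\frac{k-1}{N-1}=\frac{N\eta-1+(1-\eta)^N}{N-1}=\delta_N.
\]
The weighted arithmetic--geometric mean inequality therefore gives
\[
\frac{\det\widetilde B}{\det B}=\sum_{k=0}^N\pi_kS_k\ge\pi_0+\sum_{k=1}^N\pi_k(\det B)^{\frac{k-1}{N-1}}\ge(\det B)^{\delta_N},
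\]
and the last step is strict unless $\det B=1$. The bound on $\delta_N$ holds because $(1+\frac2{N-1})^{N-1}\ge4$ for $N\ge3$.
\end{proof}

To reach the exponent $\frac12$ we must replace $\widetilde B$ by $B$. For $\kappa>0$, let $C_\kappa=\diag(c_1(\kappa),\dots,c_N(\kappa))$ be the positive solution of
\begin{equation}\label{eq:Ckappa}
C_\kappa^2+\kappa C_\kappa=B^2+B,
\end{equation}
that is, $c_j(\kappa)=\frac12\bigl((\kappa^2+4b_j+4b_j^2)^{1/2}-\kappa\bigr)$. Set
\[
\Phi(\kappa):=\kappa+\tr C_\kappa,\qquad \kappa_*:=\sqrt{b_N(b_N+1)/2}.
\]
Each $c_j$ is strictly convex and has negative derivative. We also have
\[
C_1=B,\qquad \Phi(1)=N+1,\qquad \max_jc_j(\kappa_*)=c_N(\kappa_*)=\kappa_*.
\]

\begin{theorem}\label{thm:nested}
If $B\ne I$ and $\Phi(\kappa_*)\le N+1$, then
\begin{equation}\label{eq:nested}
\int_{\partial\Omega}q\,dS>(N+1)|\Omega|-|\E(B)|.
\end{equation}
\end{theorem}

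\begin{proof}
Since $\kappa_*>1$ and $\Phi$ is strictly convex,
\begin{equation}\label{eq:Phi-sign}
\Phi>N+1\ \text{ on }(0,1),\qquad \Phi<N+1\ \text{ on }(1,\kappa_*).
\end{equation}
For $x\ne0$, equation \eqref{eq:Ckappa} gives
\begin{equation}\label{eq:split}
\kappa\,x^\top C_\kappa x=2q(x)-|C_\kappa x|^2.
\end{equation}
As a function of $\kappa$, this quantity tends to $0$ as $\kappa\downarrow0$ and has derivative $-2x^\top C_\kappa C_\kappa'x>0$. Hence, for each $x$ outside the ellipsoid $\E_*:=\E(\kappa_*C_{\kappa_*})$, there is a unique $\kappa=\kappa(x)\in(0,\kappa_*]$ with
\begin{equation}\label{eq:level}
\kappa\,x^\top C_\kappa x=1,
\end{equation}
and it depends smoothly on $x$. Moreover $\E_*\subset\E(B)$, and $\kappa(x)>1$ exactly when $x\in\E(B)$. Define
\[
F(x):=
\begin{cases}
C_{\kappa(x)}x&\text{if }x\notin\E_*,\\
r(x)\,C_{\kappa_*}x&\text{if }x\in\E_*,
\end{cases}
\qquad r(x):=(\kappa_*\,x^\top C_{\kappa_*}x)^{1/2}.
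\]
The two expressions agree on $\partial\E_*$, so $F$ is locally Lipschitz.

We first check that $|F|\le q$. Outside $\E_*$, equations \eqref{eq:split} and \eqref{eq:level} give $|F|^2=2q-1\le q^2$. Inside $\E_*$, equation \eqref{eq:split} gives $|F|\le\frac12(r^2+|C_{\kappa_*}x|^2)=q$.

Next we compute the divergence. Outside $\E_*$, differentiating \eqref{eq:level} yields
\[
\nabla\kappa=\frac{\kappa\,C_\kappa x}{x^\top C_\kappa C_\kappa'x},
\]
and hence
\[
\dv F=\tr C_\kappa+C_\kappa'x\cdot\nabla\kappa=\tr C_\kappa+\kappa=\Phi(\kappa(x)).
\]
In $\E_*\setminus\{0\}$ we have $0<r<1$ and $\kappa_*|C_{\kappa_*}x|^2\le c_N(\kappa_*)r^2=\kappa_*r^2$, so
\[
\dv F=r\tr C_{\kappa_*}+\frac{\kappa_*|C_{\kappa_*}x|^2}r\le r\,\Phi(\kappa_*)<N+1.
\]
Together with \eqref{eq:Phi-sign}, this shows that $f:=\dv F-(N+1)$ is negative a.e.\ in $\E(B)$ and positive a.e.\ outside it.

On $\partial\E(B)$ the field $F$ equals $Bx$, whose flux is $N|\E(B)|$. Thus $\int_{\E(B)}f\,dx=-|\E(B)|$. By the divergence theorem and \eqref{eq:bathtub},
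\[
\int_{\partial\Omega}q\,dS\ge\int_{\partial\Omega}F\cdot\nu\,dS=(N+1)|\Omega|-|\E(B)|+\int_{\Omega\triangle\E(B)}|f|\,dx.
\]
If $\Omega\ne\E(B)$, the last integral is positive. If $\Omega=\E(B)$, the first inequality is strict, because $|F|=\sqrt{b_N}<\frac12(1+b_N)=q$ at the boundary point $b_N^{-1/2}e_N$. In both cases \eqref{eq:nested} follows.
\end{proof}

It remains to give a usable criterion for the hypothesis of Theorem~\ref{thm:nested}. Put
\[
K_N:=\tfrac12N\,(N+1)!.
\]

\begin{lemma}\label{lem:criterion}
If $N\ge8$, $B\ne I$, and $b_N^{2N}\le K_N^2\det B$, then $\Phi(\kappa_*)\le N+1$.
\end{lemma}

\begin{proof}
Write $\Lambda=b_N\in(1,N)$, $\kappa=\kappa_*$, $c_j=c_j(\kappa)$, and $t_j=b_j/\Lambda\in(0,1]$. Then $\sum_jt_j=N/\Lambda$.

\emph{Step 1: a reduction.} From \eqref{eq:Ckappa} and $2\kappa^2=\Lambda(\Lambda+1)$ we obtain
\[
(\kappa t_j-c_j)(\kappa t_j+c_j+\kappa)=\tfrac12\Lambda(\Lambda-1)\,t_j(1-t_j).
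\]
In particular $c_j\le\kappa t_j$, so the second factor is at most $\kappa(1+2t_j)$. Summing over $j$, we find
\begin{equation}\label{eq:Phi-bound}
\Phi(\kappa)\le u-\frac{\Lambda(\Lambda-1)}{2\kappa}\,S,
\end{equation}
where
\[
u:=\frac{\kappa(N+\Lambda)}\Lambda,\qquad S:=\sum_{j=1}^N\frac{t_j(1-t_j)}{1+2t_j}.
\]
Expanding shows that
\[
u^2-(N+1)^2=\frac{(\Lambda-1)P(\Lambda)}{2\Lambda},\qquad P(\Lambda):=\Lambda^2+2(N+1)\Lambda-N^2.
\]
If $P(\Lambda)\le0$, then $u\le N+1$ and we are done. Assume $P(\Lambda)>0$. Since $P(3N/8)=N(48-7N)/64<0$, we have $\Lambda>3N/8\ge3$ and
\[
P(\Lambda)\le\Bigl(\Lambda-\frac{3N}8\Bigr)\Bigl(\Lambda+\frac{19N}8+2\Bigr).
\]
The right side of \eqref{eq:Phi-bound} is at most $N+1$ if and only if
\[
\Lambda S\ge\frac{P(\Lambda)}{N+\Lambda+(N+1)\Lambda/\kappa}.
\]
Here $\Lambda/\kappa\ge\sqrt{3/2}>1.22$. Also $\Lambda+\frac{19N}8+2\le1.1\,(\Lambda+2.22N+1.22)$ for $\Lambda\ge3$ and $N\ge8$. So it suffices to prove
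\begin{equation}\label{eq:goal}
\Lambda S\ge1.1\Bigl(\Lambda-\frac{3N}8\Bigr).
\end{equation}

\emph{Step 2: a lower bound for $S$.} For $0<t<1$ we have $\frac{\log t}{1-t}\le-\frac2{1+t}$. The function $(1+2t)e^{-2t/(1+t)}$ increases on $[0,1]$, since its logarithmic derivative is $\frac2{1+2t}-\frac2{(1+t)^2}\ge0$, and its value at $t=1$ is $3/e$. Therefore
\[
t^{1/(1-t)}\le t\,e^{-2t/(1+t)}\le\frac3e\cdot\frac t{1+2t}.
\]
Let $W=\sum_j(1-t_j)=N(\Lambda-1)/\Lambda$. By the arithmetic--geometric mean inequality with weights $(1-t_j)/W$,
\[
S\ge\frac e3\sum_{t_j<1}(1-t_j)\,t_j^{1/(1-t_j)}\ge\frac e3\,W\Bigl(\prod_{j=1}^Nt_j\Bigr)^{1/W}.
\]
We have $K_N\le(0.55N^2)^{N/2}$ for $N\ge8$. Indeed, $K_8=1451520<35.2^4$. When $N$ increases by one, the left side is multiplied by $(N+1)(N+2)/N\le1.25(N+1)$, and the right side by at least $2\sqrt{0.55}\,(N+1)$. The hypothesis thus gives
\[
\prod_{j=1}^Nt_j=\frac{\det B}{\Lambda^N}\ge\frac{\Lambda^N}{K_N^2}\ge\Bigl(\frac\Lambda{0.55N^2}\Bigr)^N.
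\]
Put $s=8\Lambda/N$, so that $3<s<8$, $s\le\Lambda$, and $\Lambda/(0.55N^2)=s^2/(35.2\Lambda)$. Then
\begin{equation}\label{eq:S-bound}
\Lambda S\ge\frac{eNs^2}{105.6}\cdot\frac{\Lambda-1}\Lambda\,\exp\Bigl(-\frac{\log(35.2\Lambda/s^2)}{\Lambda-1}\Bigr).
\end{equation}

\emph{Step 3: an inequality in one variable.} For fixed $N$ and $s$, the right side of \eqref{eq:S-bound} is an increasing function of $\Lambda\in[s,\infty)$, because $\log(35.2\Lambda/s^2)>1$ there. Hence
\[
\Lambda S\ge\frac{eN}{105.6}\,s(s-1)\,e^{-v},\qquad v:=\frac{\log(35.2/s)}{s-1}.
\]
The tangent line bounds for the exponential and the logarithm give
\[
2e^{-v}\ge1+\log2-v\ge1.69-v,\qquad \log\frac{35.2}s\le\log8.8+\frac4s-1\le1.18+\frac4s.
\]
Consequently
\[
2s(s-1)e^{-v}\ge1.69s^2-2.87s-4\ge10.7\,(s-3),
\]
where the last step holds because $1.69s^2-13.57s+28.1$ has negative discriminant. Since $N(s-3)=8(\Lambda-3N/8)$ and $42.8\,e/105.6>1.1$, this proves \eqref{eq:goal}.
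\end{proof}

\section{Proof of the Steklov mean inequality}\label{sec:proof}

We need two spectral bounds. The first is the usual test with coordinate functions.

\begin{lemma}\label{lem:coordinates}
After a rigid motion of $\Omega$,
\begin{equation}\label{eq:coordinates}
\sigma_j(\Omega)\int_{\partial\Omega}x_j^2\,dS\le|\Omega|,\qquad j=1,\dots,N.
\end{equation}
\end{lemma}

\begin{proof}
Choose coordinates in which $\int_{\partial\Omega}x\,dS=0$ and $\int_{\partial\Omega}xx^\top dS$ is diagonal, with entries $m_1\ge\dots\ge m_N$. Every $u$ in the span of $x_1,\dots,x_j$ has mean zero on $\partial\Omega$ and satisfies $m_j\int_\Omega|\nabla u|^2dx\le|\Omega|\int_{\partial\Omega}u^2dS$. The min--max principle gives $m_j\sigma_j\le|\Omega|$.
\end{proof}

The second bound concerns $\sigma_N$ alone. Estimates of this form with unspecified constants are known; see \cite{CEG,Provenzano}. We need an explicit constant, which we obtain by adapting \cite{Kroger}.

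\begin{lemma}\label{lem:kroger}
Every bounded Lipschitz domain $\Omega\subset\R^N$ satisfies
\[
|\Omega|\,\sigma_N(\Omega)^N\le K_N\,\omega_N.
\]
\end{lemma}

\begin{proof}
Assume \eqref{eq:coordinates}. Write $\sigma=\sigma_N(\Omega)$ and $x=(x',x_N)$, and let $U\subset\R^{N-1}$ be the projection of $\Omega$. For $x'\in U$, let $h_-(x')<h_+(x')$ be the infimum and supremum of $\{z:(x',z)\in\Omega\}$. These functions are semicontinuous, and their graphs are disjoint Borel subsets of $\partial\Omega$. For a function $f$ on $\partial\Omega$ put $f_\pm(x')=f(x',h_\pm(x'))$. Projection does not increase Hausdorff measure, so
\begin{equation}\label{eq:projection}
\int_U(f_++f_-)\,dx'\le\int_{\partial\Omega}f\,dS\qquad\text{for Borel }f\ge0.
\end{equation}
Taking $f=x_N^2$ and using \eqref{eq:coordinates}, we get
\[
|\Omega|^2\le\Bigl(\int_U(h_+-h_-)\,dx'\Bigr)^2\le2|U|\int_U(h_+^2+h_-^2)\,dx'\le\frac{2|U|\,|\Omega|}\sigma.
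\]
Thus
\begin{equation}\label{eq:U}
2|U|\ge\sigma|\Omega|.
\end{equation}

Let $X$ be the complex span of orthonormal eigenfunctions for $\sigma_0,\dots,\sigma_{N-1}$. By \eqref{eq:projection}, the functions $\frac12(w_++w_-)$ with $w\in X$ form a subspace of $L^2(U)$ of dimension at most $N$. Let $(\psi_k)$ be an orthonormal basis of this subspace. Extend each $\psi_k$ by zero, and put $\widehat\psi_k(\xi)=\int_U\psi_ke^{-i\xi\cdot x'}dx'$.

Fix $\xi\in\R^{N-1}$, let $v(x)=e^{i\xi\cdot x'}$, and let $w\in X$ be the $L^2(\partial\Omega)$-projection of $v$. Then $v-w$ is orthogonal to $X$ both in $L^2(\partial\Omega)$ and in the Dirichlet form. Hence
\begin{align*}
|\xi|^2|\Omega|&\ge\int_\Omega|\nabla(v-w)|^2dx\ge\sigma\int_{\partial\Omega}|v-w|^2dS\\
&\ge2\sigma\int_U\bigl|e^{i\xi\cdot x'}-\tfrac12(w_++w_-)\bigr|^2dx'
\ge2\sigma\Bigl(|U|-\sum_k|\widehat\psi_k(\xi)|^2\Bigr).
\end{align*}
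With \eqref{eq:U} this gives $\sum_k|\widehat\psi_k(\xi)|^2\ge|U|(1-|\xi|^2/\sigma^2)$. Integrate over $|\xi|<\sigma$, and use Plancherel's theorem and \eqref{eq:U} once more:
\[
N(2\pi)^{N-1}\ge\frac{2|U|\,\omega_{N-1}\sigma^{N-1}}{N+1}\ge\frac{\omega_{N-1}|\Omega|\,\sigma^N}{N+1}.
\]
The lemma follows from the identity $\omega_{N-1}\omega_N=2(2\pi)^{N-1}/N!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Balls give equality. For a general domain, rescale so that $\A(\Omega)=1$, and move $\Omega$ so that \eqref{eq:coordinates} holds. The matrix
\[
B:=\diag(\sigma_1,\dots,\sigma_N)
\]
then satisfies the assumptions of Section~\ref{sec:iso}, and \eqref{eq:main} becomes
\begin{equation}\label{eq:normalized}
|\Omega|\le\omega_N(\det B)^{-(1-\vartheta_N)}.
\end{equation}
By \eqref{eq:coordinates},
\begin{equation}\label{eq:q-upper}
\int_{\partial\Omega}q\,dS\le\frac12\sum_{j=1}^N(1+\sigma_j)|\Omega|=N|\Omega|.
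\end{equation}
Lemmas~\ref{lem:homogeneous} and~\ref{lem:newton} therefore give, in every dimension,
\begin{equation}\label{eq:key}
|\Omega|+(N+1)\int_{\Omega\triangle\E(\widetilde B)}|g-1|\,dx\le|\E(\widetilde B)|\le\omega_N(\det B)^{-(1+\delta_N)/2}.
\end{equation}
If $B=I$, this says that $|\Omega|\le\omega_N$, with equality only if $\Omega=\mathbb B$. For $N\ge3$ it remains to show that \eqref{eq:normalized} is strict when $B\ne I$.

\emph{The case $3\le N\le7$.} The last inequality in \eqref{eq:key} is strict, $\det B<1$, and $(1+\delta_N)/2\le1-\vartheta_N$. The claim follows.

\emph{The case $N\ge8$.} Suppose that $|\Omega|\ge\omega_N(\det B)^{-1/2}=|\E(B)|$. Lemma~\ref{lem:kroger} then gives $\sigma_N^{2N}\le K_N^2\det B$. By Lemma~\ref{lem:criterion}, Theorem~\ref{thm:nested} applies. Together with \eqref{eq:q-upper} it gives $|\Omega|<|\E(B)|$, a contradiction.

\emph{The case $N=2$.} Here the normalization plays no role. Assume first that $\Omega$ is simply connected. The divergence theorem, the Cauchy--Schwarz inequality, and \eqref{eq:coordinates} give
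\[
|\Omega|^2=\Bigl(\int_{\partial\Omega}x_j\nu_j\,dS\Bigr)^2\le\frac{|\Omega|}{\sigma_j}\int_{\partial\Omega}\nu_j^2\,dS,\qquad j=1,2.
\]
Hence $\sigma_1+\sigma_2\le|\partial\Omega|/|\Omega|$. Combining this with \eqref{eq:HPS}, we obtain
\[
\A\,\G\le\frac{|\partial\Omega|}{2|\Omega|}\cdot\frac{2\pi}{|\partial\Omega|}=\frac\pi{|\Omega|}.
\]
Equality forces $\nu=Bx$ a.e.\ on $\partial\Omega$. Then $x^\top Bx$ has zero tangential derivative, so the Jordan curve $\partial\Omega$ is an ellipse $\{x^\top Bx=c\}$. The relation $|Bx|=1$ at the ends of its axes gives $c\sigma_1=c\sigma_2=1$, so $\Omega$ is a disk.

If $\Omega$ has holes, let $\Omega'$ be the simply connected Lipschitz domain bounded by its outer boundary curve. Restriction from $\Omega'$ to $\Omega$ does not increase the Dirichlet energy and does not decrease the boundary $L^2$ norm. Thus $\sigma_j(\Omega)\le\sigma_j(\Omega')$ by the min--max principle. Since $|\Omega|<|\Omega'|$, the inequality for $\Omega$ follows and is strict.
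\end{proof}

\begin{remark}
The restriction $N\ge8$ enters only through Lemma~\ref{lem:criterion}. In dimension three, Theorem~\ref{thm:nested} cannot be used at all. Indeed, $\Phi'(1)=1-\sum_j\frac{b_j}{2b_j+1}$, which by concavity is positive when $N=3$ and $B\ne I$, so that $\Phi(\kappa_*)>N+1$.
\end{remark}

\section{Nearly spherical ellipsoids}\label{sec:ellipsoids}

The argument is a second-order perturbation computation. For general nearly spherical domains, the first-order terms were found in \cite{VO,TV}. Second-order terms in the plane are treated in \cite{AV}.

Fix $H=\diag(h_1,\dots,h_N)\ne0$ with $\tr H=0$. Put $|H|^2=\sum_jh_j^2$ and $\Omega_t=\E(I+tH)$.

\begin{lemma}\label{lem:expansion}
For small $|t|$, the first $N$ nonzero Steklov eigenvalues of $\Omega_t$ are, up to order, numbers $\tau_1(t),\dots,\tau_N(t)$ with
\[
\log\tau_j(t)=\frac{N+1}{N+2}\,th_j-\Bigl(\frac12-\frac1{(N+2)^2}\Bigr)t^2h_j^2+O(t^3).
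\]
\end{lemma}

\begin{proof}
Write $\langle f\rangle=\int_{\mathbb S^{N-1}}f\,d\theta$ and $h(\theta)=\theta^\top H\theta$. The substitution $y=(I+tH)^{1/2}x$ turns the Steklov problem on $\Omega_t$ into
\begin{equation}\label{eq:pullback}
\int_{\mathbb B}\nabla v^\top(I+tH)\nabla\varphi\,dy=\tau\,\bigl\langle\sqrt{1+th}\;v\varphi\bigr\rangle
\qquad\text{for all }\varphi\in H^1(\mathbb B).
\end{equation}
Both forms are analytic in $t$ and invariant under the coordinate reflections. Among functions that are odd in $y_j$ and even in the other variables, the eigenvalue $1$ at $t=0$ is simple, with eigenfunction $y_j$. Analytic perturbation theory \cite[Chapter~VII]{Kato} gives an analytic eigenvalue $\tau_j(t)$ and an analytic eigenfunction
\[
v_t=y_j+t\dot v+O(t^2),\qquad\text{normalized by }\ \langle(v_t-\theta_j)\theta_j\rangle=0.
\]
The eigenvalues depend continuously on $t$, and $\sigma_{N+1}(\mathbb B)=2$. So for small $|t|$ the $\tau_j(t)$ are the first $N$ nonzero eigenvalues.

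On the sphere we have
\[
h\theta_j=p_j+\frac{2h_j}{N+2}\theta_j,\qquad p_j(y):=y_j\,y^\top Hy-\frac{2h_j}{N+2}|y|^2y_j,
\]
and $p_j$ is a homogeneous harmonic cubic. Take $\varphi=p_j$ in \eqref{eq:pullback}. Since $\int_{\mathbb B}\partial_jp_j\,dy=\langle\theta_jp_j\rangle=0$, the terms of order $t$ give $3\langle\dot vp_j\rangle=\langle\dot vp_j\rangle+\frac12\langle p_j^2\rangle$. Hence
\[
\langle h\theta_j\dot v\rangle=\langle p_j\dot v\rangle=\tfrac14\langle p_j^2\rangle.
\]
Now take $\varphi=y_j$. The left side of \eqref{eq:pullback} equals $(1+th_j)\langle v_t\theta_j\rangle=(1+th_j)\langle\theta_j^2\rangle$. Therefore
\begin{align*}
\frac{1+th_j}{\tau_j(t)}\langle\theta_j^2\rangle
&=\langle\theta_j^2\rangle+\frac t2\langle h\theta_j^2\rangle-\frac{t^2}8\langle h^2\theta_j^2\rangle+\frac{t^2}8\langle p_j^2\rangle+O(t^3)\\
&=\Bigl(1+\frac{th_j}{N+2}-\frac{t^2h_j^2}{2(N+2)^2}\Bigr)\langle\theta_j^2\rangle+O(t^3).
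\end{align*}
Taking logarithms finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $\log(|\Omega_t|/\omega_N)=\frac14t^2|H|^2+O(t^3)$, Lemma~\ref{lem:expansion} gives
\begin{equation}\label{eq:deficit}
\log\frac{|\Omega_t|\,\G(\Omega_t)^N}{\omega_N}=-\frac{N(N+4)}{4(N+2)^2}\,t^2|H|^2+O(t^3).
\end{equation}
It also gives, for each fixed $p>0$,
\[
N\log\frac{\M_p(\Omega_t)}{\G(\Omega_t)}=\frac p2\cdot\frac{(N+1)^2}{(N+2)^2}\,t^2|H|^2+O(t^3).
\]
So if $Z$ denotes either $\A^\vartheta\G^{1-\vartheta}$ or $\M_\vartheta$, then
\[
\log\frac{|\Omega_t|\,Z(\Omega_t)^N}{\omega_N}=\frac{2\vartheta(N+1)^2-N(N+4)}{4(N+2)^2}\,t^2|H|^2+O(t^3).
\]
Under the hypothesis on $\vartheta$, this is positive for small $t\ne0$. The threshold for $\vartheta$ is less than $1$, so the conclusion applies to $\A$.
\end{proof}

\section{Stability and power means}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
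Use the normalization of Section~\ref{sec:proof}, and let $C$ denote constants that depend only on $N$. Put
\[
\varepsilon:=1-\frac{|\Omega|\det B}{\omega_N}\ge0.
\]
We must show that $\alpha(\Omega)\le C\sqrt\varepsilon$. If $\varepsilon=0$, then $\Omega$ is a ball by Theorem~\ref{thm:main}. Since $\alpha\le2$, we may therefore assume $0<\varepsilon\le\frac12$.

As $\delta_N\le\frac12$, inequality \eqref{eq:key} gives $1-\varepsilon\le(\det B)^{1/4}$. Hence $\det B\ge\frac1{16}$ and
\[
\sum_{j=1}^N(\sigma_j-1-\log\sigma_j)=-\log\det B\le8\varepsilon.
\]
It follows that $C^{-1}\le\sigma_j\le N$ and $|\sigma_j-1|\le C\sqrt\varepsilon$. Thus the ellipsoid $E=\E(\widetilde B)$ satisfies $|E\triangle\mathbb B|\le C\sqrt\varepsilon$.

By \eqref{eq:key} again, $|E|\le\omega_N/\det B$ and
\[
(N+1)\int_{\Omega\triangle E}|g-1|\,dx\le\frac{\omega_N}{\det B}-|\Omega|\le16\,\omega_N\varepsilon.
\]
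The shell $\{|g-1|<\sqrt\varepsilon\}$ has measure at most $C\sqrt\varepsilon$. By the last display, so does the part of $\Omega\triangle E$ outside this shell. Therefore $|\Omega\triangle\mathbb B|\le C\sqrt\varepsilon$. Since $|\Omega|\ge\omega_N/2$, comparison with the centered ball of volume $|\Omega|$ gives
\[
\alpha(\Omega)\le\frac{2|\Omega\triangle\mathbb B|}{|\Omega|}\le C\sqrt\varepsilon.
\]

To see that the power is optimal, take the ellipsoids $\Omega_t$. By \eqref{eq:deficit} they have $\varepsilon=O(t^2)$. They are convex and centrally symmetric, so by the Brunn--Minkowski inequality the infimum defining $\alpha(\Omega_t)$ is attained at the centered ball. This gives
\[
\alpha(\Omega_t)=\frac{|t|}{2\omega_N}\int_{\mathbb S^{N-1}}|\theta^\top H\theta|\,d\theta+O(t^2),
\]
which is of exact order $|t|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Rescale so that $|\Omega|=\omega_N$. Since $\M_p\le\A$, we may assume $\A>1$. Lemma~\ref{lem:kroger} gives $\A\le\sigma_N\le K_N^{1/N}\le N+1$. Since $\vartheta_N\ge\frac13$, Theorem~\ref{thm:main} gives
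\[
\gamma:=-\log\G\ge\tfrac12\log\A>0.
\]
Hence $\A-1\le\A\log\A\le2(N+1)\gamma$. Put $Y=\max\{0,-\log\sigma_1\}$.

If $pY>\frac1{2N}$, then $\sigma_1^p<e^{-1/(2N)}\le1-\frac1{2N+1}$, while $\sigma_j^p\le1+pN$ for all $j$. So
\[
\sum_{j=1}^N\sigma_j^p\le N-\frac1{2N+1}+pN(N-1)<N.
\]

Now let $pY\le\frac1{2N}$. For $z\ge-Y$ we have
\[
e^{pz}-1-pz\le p^2\Bigl(1+\frac Y2\Bigr)(e^z-1-z).
\]
For $z\ge0$ this follows by comparing power series. For $z<0$ the left side is at most $p^2z^2/2$, and $e^z-1-z\ge z^2/(2+|z|)$. Averaging over $z=\log\sigma_j$, we obtain
\[
\frac1N\sum_{j=1}^N\sigma_j^p\le1-p\gamma+p^2\Bigl(1+\frac Y2\Bigr)(2N+3)\gamma.
\]
The right side is less than $1$, because
\[
p\Bigl(1+\frac Y2\Bigr)(2N+3)\le\Bigl(\frac1{8N^3}+\frac1{4N}\Bigr)(2N+3)\le\frac{63}{64}.\qedhere
\]
\end{proof}

\end{document}
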